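\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Luk}{\text{\rm\L}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Ce}{\mathfrak{C}e}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\GT}{\textsc{Goldblatt}--\textsc{Thomason}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

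\title[Modal definability over residuated chains]{Modal definability based on
\L ukasiewicz infinite-valued logic and on residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the \GT{} theorem for modal \textsc{\L ukasiewicz} infinite-valued logic, with many-valued relations and world-dependent sets of truth values, together with a version that assumes no closure under ultrapowers. We also determine all complete residuated chains over which the \GT{} theorem holds. For crisp relations they are the chains whose implication is continuous, and for many-valued relations they are the finite simple chains and the standard MV-algebra.
\end{abstract}
\maketitle

\section{Introduction}

A modal formula becomes a statement about a frame when one quantifies over valuations. The \GT{} theorem \cite{GT} says which statements arise in this way: a class of frames closed under ultrapowers is modally definable if and only if it is closed under generated subframes, disjoint unions and bounded morphic images, and reflects canonical (or ultrafilter) extensions. One may ask how far this result depends on the algebra of truth values being the two-element one.

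\textsc{Teheux} \cite[Theorems 4.6 and 4.7]{Teheux} proved the theorem for the finite \textsc{\L ukasiewicz} chains $\Luk_n$, both for ordinary frames and for frames in which each world carries its own subalgebra of $\Luk_n$. Later, \textsc{Badia}, \textsc{Caicedo} and \textsc{Noguera} \cite{BCN}, extending work of \textsc{Thomason} \cite{Thomason}, translated every modal formula over a finite lattice-based algebra into a Boolean formula that defines the same ordinary frames. In particular, $\Luk_n$-definability and Boolean definability agree on all classes of such frames. These theorems concern finitely many truth values and crisp relations. The cases of $[0,1]$-valued models and of many-valued relations are Problems (III) and (IV) of \cite[Section 5]{Teheux}.

We solve the two problems simultaneously. Theorem \ref{thm:main1} characterizes the definable classes over $\Luk_n$ and over the standard MV-algebra $[0,1]$, for frames that may have both many-valued relations and world-dependent truth values. Its first part applies to arbitrary classes, and its second part is the \GT{} theorem. We then find the exact range of the latter among all complete residuated chains. For crisp frames, it holds if and only if the implication is continuous, and the definable classes are then the Boolean ones (Theorem \ref{thm:main2}). For many-valued relations, it holds if and only if the chain is finite and simple or is the standard MV-algebra (Theorem \ref{thm:main3}). Thus, up to isomorphism, the \textsc{\L ukasiewicz} t-norm is the only left-continuous t-norm for which the theorem holds.

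Section \ref{sec:models} introduces the chains, the frames and the validity relations. Section \ref{sec:constr} deals with frame constructions, chiefly canonical extensions. The main theorems are stated and proved in Section \ref{sec:GT}, and Section \ref{sec:concl} lists some remaining questions. The Appendix contains the counterexample behind Theorem \ref{thm:main2}. It is a finitely axiomatizable elementary class that does not reflect canonical extensions, although one formula defines it over every chain with a discontinuous implication.

As in \cite{GT,Teheux}, the positive results go through the \textsc{Birkhoff} theorem and saturated ultrapowers. No representation theorem for general modal MV-algebras is needed, because we only represent complex algebras, by limits along ultrafilters. Other borrowed ideas are credited where they are used.

\section{From residuated chains to definability}\label{sec:models}

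\begin{defn}
A \emph{chain} is an algebra $\A=\langle A,\wedge,\vee,\odot,\to,0,1\rangle$ such that $A$ is a complete linear order with bounds $0<1$, $\langle A,\odot,1\rangle$ is a commutative monoid, and $a\odot b\le c$ is equivalent to $a\le b\to c$. We give $A$ its order topology, which is compact and Hausdorff. The chain is \emph{topological} if $\odot$ and $\to$ are continuous. It is \emph{simple} if every $a<1$ has a power $a^n=a\odot\cdots\odot a$ equal to $0$.
\end{defn}

We write $\neg a$ for $a\to0$ and $a\lra b$ for $(a\to b)\wedge(b\to a)$. By residuation, $\odot$ distributes over suprema, while $\to$ turns suprema in its first argument into infima and preserves infima in its second. Moreover, for $\star\in\{\wedge,\vee,\odot,\to\}$,
\begin{equation}\label{eq:lip}
\begin{gathered}
(a\lra a')\odot(b\lra b')\le(a\star b)\lra(a'\star b'),\\
\inf_j(a_j\lra b_j)\le(\sup_j a_j\lra\sup_j b_j)\wedge(\inf_j a_j\lra\inf_j b_j).
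\end{gathered}
\end{equation}
We denote by $\Luk_\infty$ the standard MV-algebra, that is, $[0,1]$ with $a\odot b=\max(0,a+b-1)$. Its closed subalgebras are $\Luk_\infty$ and the algebras $\Luk_n=\{0,\frac1n,\dots,1\}$, $n\geq 1$. We call them the \emph{\L ukasiewicz chains}. They are simple and topological, and $\Luk_1$ is the two-element Boolean algebra.

\begin{lem}\label{lem:top}
The following conditions on a chain $\A$ are equivalent.
\begin{enumerate}[(i)]
\item $\A$ is topological.
\item The operation $\to$ is continuous.
\item There are no $r<1$ and $a_0,a_1,\ldots\in A$ with $a_m\lra a_n\le r$ for all $m\ne n$.
\end{enumerate}
In particular, $\sup\{s\mid s<1\}=1$ in every infinite topological chain.
\end{lem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), let $r<1$, and let $a$ be a cluster point of a sequence $(a_n)$. Since $a\lra a=1$, we have $b\lra c>r$ for all $b,c$ near $a$. This gives (iii).

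Assume (iii). For $r<1$, the set $B(a,r)=\{b\mid a\lra b>r\}$ is convex and contains $a$. Every neighborhood of $a$ contains such a set, since $c\notin B(a,a\lra c)$ for $c\ne a$. We claim that $B(a,r)$ is itself a neighborhood of $a$. If it is not, then either
\begin{itemize}
\item $0<a=\sup\{c\mid c<a\}$ and $\inf_{c<a}(c\to b)=a\to b\le r$ for all $b<a$, or
\item $1>a=\inf\{c\mid c>a\}$ and $\inf_{c>a}(b\to c)=b\to a\le r$ for all $b>a$.
\end{itemize}
Choose $r'$ strictly between $r$ and $1$ if this is possible, and put $r'=r$ otherwise. Any set with infimum at most $r$ has an element at most $r'$. So in both cases we can choose inductively a monotone sequence with $a_n\lra a_{n+1}\le r'$ for all $n$. By monotonicity it contradicts (iii), and the claim follows.

For every $r<1$ there is $s<1$ such that $c\odot d>r$ for all $c,d>s$. Indeed, we take the predecessor of $1$ if there is one, and otherwise we use $\sup_{s<1}s^2=1$. By \eqref{eq:lip}, each operation $\star$ maps $B(a,s)\times B(b,s)$ into $B(a\star b,r)$, which proves (i). Finally, if $1$ has a predecessor $r$, then (iii) forces $A$ to be finite.
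\end{proof}

For t-norms, the next lemma is well known (see \cite{BJ}).

\begin{lem}\label{lem:luk}
A topological chain that is densely ordered, or infinite and simple, is isomorphic to $\Luk_\infty$.
\end{lem}
\begin{proof}
Let $\A$ be infinite and simple. If $b$ has a predecessor, then $b=\sup_{s<1}b\odot s$ gives $b=b\odot s$ for some $s<1$. Hence $b=b\odot s^n=0$ for large $n$, which is absurd. So it suffices to treat the densely ordered case.

Then $A$ is connected. The map $x\mapsto x\to b$ takes the values $b$ and $1$, so every $a\ge b$ has the form $x\to b$ and therefore satisfies $(a\to b)\to b=a$. Thus $(a\to b)\to b=a\vee b$ identically, and $\A$ is an MV-chain. If $a<1$, then $\inf_n a^n$ is idempotent by continuity, hence equal to $0$. As $\neg a>0$, we get $a^n\le\neg a$, and so $a^{n+1}=0$, for some $n$. An infinite simple MV-algebra is isomorphic to a dense subalgebra of $\Luk_\infty$ \cite[Section 3.5]{CDM}, and by completeness this subalgebra is all of $\Luk_\infty$.
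\end{proof}

The language $\lang$ has the connectives $\wedge,\vee,\odot,\to,0,1$ and, for each $i$ in a nonempty set $I$, two modalities $\nabla_i,\Delta_i$ of arity $k_i\ge1$. There are no other truth constants. We drop the index $i$ when possible and write $\square,\lozenge$ for unary modalities. Many-valued relations are interpreted as in \cite{Fitting,BEGR}.

\begin{defn}
An \emph{$\A$-frame} is a tuple $\fF=\langle W,(R_i)_{i\in I}\rangle$ with $W\neq\varnothing$ and $R_i\colon W^{k_i+1}\to A$. It is \emph{crisp} if every $R_i$ is $\{0,1\}$-valued, and we then regard $R_i$ as a relation.

If $\A$ is a \L ukasiewicz chain, an \emph{enriched $\A$-frame} is an $\A$-frame with a closed subalgebra $A_w$ of $\A$ for each $w\in W$, such that
\begin{equation}\label{eq:enr}
R_i(u,\bv)\odot a\in A_u\qquad(i\in I,\ u\in W,\ \bv\in W^{k_i},\ \ell\le k_i,\ a\in A_{v_\ell}).
\end{equation}
For a frame that is not enriched we put $A_w=A$. A \emph{kind} is one of four classes: the $\A$-frames, the crisp frames and, if $\A$ is a \L ukasiewicz chain, the enriched $\A$-frames and the crisp enriched $\A$-frames.
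\end{defn}

The crisp enriched $\Luk_n$-frames are the $\lang_n$-frames of \cite{Teheux}, whose predicates are $r_m=\{w\mid A_w\subseteq\Luk_m\}$.

\begin{defn}
The \emph{complex algebra} $\fF_\times$ is the product $\prod_{w\in W}A_w$ with the additional operations
\begin{align*}
\nabla(\bff)(u)&=\inf_{\bv}\big(R(u,\bv)\to\max_\ell f_\ell(v_\ell)\big),\\
\Delta(\bff)(u)&=\sup_{\bv}\big(R(u,\bv)\odot\min_\ell f_\ell(v_\ell)\big).
\end{align*}
A \emph{valuation} assigns an element of $\fF_\times$ to each variable. A formula $\phi$ is \emph{valid} in $\fF$, in notation $\fF\models_\A\phi$, if $\fF_\times$ satisfies the equation $\phi=1$. A subclass $\cC$ of a kind $\cK$ is \emph{$\A$-definable} (in $\cK$) if $\cC=\{\fF\in\cK\mid\fF\models_\A\Phi\}$ for some set $\Phi$ of formulas.
\end{defn}

In a \L ukasiewicz chain we have $r\to a=\neg(r\odot\neg a)$. Hence \eqref{eq:enr} makes both operations well defined, and $\Delta$ is the dual of $\nabla$. So $\lang$ is term equivalent there to the language of \cite{Teheux}.

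The following translation uses a squaring device that is familiar from first-order fuzzy logic (cf.\ \cite{Hajek}).

\begin{prop}\label{prop:tr}
For every formula $\phi$ there is a formula $\tr(\phi)$ such that, for every chain $\A$ and every crisp frame $\fF$, we have $\fF\models_{\Luk_1}\phi$ if and only if $\fF\models_\A\tr(\phi)$.
\end{prop}
\begin{proof}
Let $\psi$ be a Boolean equivalent of $\neg\phi$ built from variables, negated variables, $0$ and $1$ by $\wedge,\vee,\nabla_i,\Delta_i$. Put $\tr(\phi)=\neg(\psi\odot\psi)$. Considering $\{0,1\}$-valued valuations proves the `if' part.

Let $m=\sup\{a\mid a^2=0\}$, so that $a^2=0$ if and only if $a\le m$. Given an $\A$-valued valuation, declare a variable true at the worlds where its value exceeds $m$. We cannot have both $a>m$ and $\neg a>m$, because $(a\wedge\neg a)^2=0$. Induction on the construction of $\psi$ now shows that $\psi$ is true in this Boolean model wherever its value exceeds $m$. So if $\fF\models_{\Luk_1}\phi$, then $\psi\le m$ everywhere and $\fF\models_\A\tr(\phi)$.
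\end{proof}

\begin{lem}\label{lem:fin}
Let $\A$ be topological. If $\phi$ is not valid in an $\A$-frame $\fF$, then it is refuted by a valuation that takes finitely many truth values.
\end{lem}
\begin{proof}
We may assume that $A$ is infinite. Suppose that $\phi(\bff)(w)=r<1$ and that $\phi$ has $n$ occurrences of variables. Choose $s<1$ with $s^n>r$. By Lemma \ref{lem:top}~(iii) there is a finite set $S$ such that every $a\in A$ satisfies $a\lra a'>s$ for some $a'\in S$. Replacing each value $a$ by $a'$ yields an $S$-valued tuple $\bff'$. By \eqref{eq:lip} and induction on formulas, $\phi(\bff)\lra\phi(\bff')\ge s^n>r$ at every world. Hence $\phi(\bff')(w)\ne1$.
\end{proof}

The next example shows that the formula-by-formula translations of \cite{Thomason,BCN} have no counterpart over $\Luk_\infty$.

\begin{ex}\label{ex:single}
Let $\phi=\lozenge(p\to\lozenge p)$, and let $\fF_n$ be $\mathbb Z$ with the relation $1\le y-x\le n$. Put $p(y)=(n+1-y)/n$ for $1\le y\le n$, and $p(y)=0$ elsewhere. Over $\Luk_\infty$, the value of $\phi$ at $0$ is $1-\frac1n$. In a nonprincipal ultraproduct of the $\fF_n$, every world sees all points of an infinite path. As $p$ cannot drop by a fixed positive amount at every step, $\phi$ is valid there. But a Boolean formula that is refuted in every $\fF_n$ is refuted in the ultraproduct. So no finite set of Boolean formulas defines the same crisp frames as $\phi$.
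\end{ex}

\section{Frame constructions and preservation of validity}\label{sec:constr}

\subsection{Bounded morphisms, generated subframes and disjoint unions}

\begin{defn}
A map $\pi\colon\fF\to\fF'$ is a \emph{bounded morphism} if $A'_{\pi(u)}\subseteq A_u$ and
\[
R'_i(\pi(u),\bv')=\sup\{R_i(u,\bv)\mid\pi(\bv)=\bv'\}
\]
for all $i$, $u$ and $\bv'$. If $\pi$ is onto, $\fF'$ is a \emph{bounded morphic image} of $\fF$. A nonempty set $X\subseteq W$, with the restricted structure, is a \emph{generated subframe} if $u\in X$ and $R_i(u,\bv)>0$ imply $\bv\in X^{k_i}$. In the \emph{disjoint union} of a nonempty family, $R_i$ is $0$ on the tuples that meet two components.
\end{defn}

For crisp frames these are the usual notions.

\begin{prop}\label{prop:basic}
Validity is preserved by bounded morphic images, generated subframes and disjoint unions. Moreover $(\biguplus_j\fF_j)_\times\cong\prod_j(\fF_j)_\times$.
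\end{prop}
\begin{proof}
If $\pi\colon\fF\to\fF'$ is a bounded morphism, then $f\mapsto f\circ\pi$ is a homomorphism $\fF'_\times\to\fF_\times$, by the distributive laws for $\odot$ and $\to$. It is one-to-one if $\pi$ is onto, and onto if $\pi$ is the inclusion of a generated subframe. The isomorphism is given by restriction to the components.
\end{proof}

\subsection{Canonical extensions and ultrapowers}

Let $\beta W$ be the \textsc{Stone} space of the ultrafilters on $W$, in which points of $W$ are identified with principal ultrafilters. Every $f\colon W\to A$ has the continuous extension $\hat f\colon\beta W\to A$ given by $\hat f(U)=\lim_Uf$. We write $\chi_Y$ for the characteristic function of $Y$, and $\mu\colon\beta(W^{k+1})\to(\beta W)^{k+1}$ for the continuous surjection induced by the projections. Many-valued relations are extended to ultrafilters as in monoidal topology \cite{Hofmann}.

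\begin{defn}
The \emph{canonical extension} $\Ce(\fF)$ has universe $\beta W$, and
\[
R^e(U,\bV)=\max\{\hat R(D)\mid\mu(D)=(U,\bV)\},\qquad A_U=\{\hat f(U)\mid f\in\fF_\times\}.
\]
Let $\mathcal E$ be an ultrafilter on a set $J$. For $\mathbf x\in(W^J/\mathcal E)^m$, let $\tp(\mathbf x)\in\beta(W^m)$ be the image of $\mathcal E$ under a map $J\to W^m$ that represents $\mathbf x$. The \emph{ultrapower} $\fF^J/\mathcal E$ has universe $W^J/\mathcal E$, and
\[
R^*(x,\by)=\hat R(\tp(x,\by))=\lim_{j\to\mathcal E}R(x(j),\by(j)),\qquad A_x=A_{\tp(x)}.
\]
\end{defn}

The maximum exists by compactness, and $R^e$ agrees with $R$ on $W^{k+1}$. The relations $R^*$ are those of continuous model theory \cite{CK66}. For crisp frames we recover the usual ultrafilter extensions and ultrapowers.

Every kind is closed under both constructions. To see this for enriched frames, note that $A_U=\Luk_m$ if $\{w\mid A_w=\Luk_m\}\in U$ for some finite $m$. Otherwise, for each $\varepsilon>0$, $U$-almost all $A_w$ are $\varepsilon$-dense in $[0,1]$, so $A_U=\Luk_\infty$. If $\mu(D)=(U,\bV)$ and $f\in\fF_\times$, then $\hat R(D)\odot\hat f(V_\ell)$ is the limit along $D$ of $R(u,\bv)\odot f(v_\ell)\in A_u$. In both cases it lies in $A_U$, which gives \eqref{eq:enr}.

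\begin{lem}\label{lem:usc}
For every $a\in A$, the set on which $R^e\ge a$ is closed. If $U\in\beta W$ and $(C_j)$ is a downward directed family of nonempty closed subsets of $(\beta W)^k$ with intersection $C$, then
\[
\inf_j\sup_{\bV\in C_j}R^e(U,\bV)=\sup_{\bV\in C}R^e(U,\bV).
\]
\end{lem}
\begin{proof}
The set in question is the image under $\mu$ of the compact set on which $\hat R\ge a$. So $R^e$ is upper semicontinuous, and the suprema are attained. If $a$ is the left-hand side, the closed sets $\{\bV\in C_j\mid R^e(U,\bV)\ge a\}$ are nonempty and downward directed, so they have a common point. This proves $\le$, and $\ge$ is clear.
\end{proof}

The next result is our Truth Lemma.

\begin{prop}\label{prop:truth}
If $\A$ is topological, then $f\mapsto\hat f$ embeds $\fF_\times$ into $\Ce(\fF)_\times$. Hence every formula valid in $\Ce(\fF)$ is valid in $\fF$.
\end{prop}
\begin{proof}
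The map is one-to-one, and it preserves the non-modal operations by continuity. Let $g=\Delta(\bff)$ and $\rho(u,\bv)=R(u,\bv)\odot\min_\ell f_\ell(v_\ell)$, and fix $U\in\beta W$. Each $g(u)$ is in the closure of $\{\rho(u,\bv)\mid\bv\in W^k\}$. So the sets
\[
\{(u,\bv)\mid u\in Y,\ \rho(u,\bv)\in O\}\qquad(Y\in U,\ O\text{ open},\ \hat g(U)\in O)
\]
are nonempty and form a filter base. An ultrafilter $D$ that contains them has first projection $U$ and satisfies $\hat\rho(D)=\hat g(U)$. Since $\rho(u,\bv)\le g(u)$, it follows that $\hat g(U)$ is the maximum of $\hat\rho(D)$ over all $D$ with first projection $U$. If $\mu(D)=(U,\bV)$, then $\hat\rho(D)=\hat R(D)\odot\min_\ell\hat f_\ell(V_\ell)$ by continuity. Therefore
\[
\hat g(U)=\max_{\bV}\big(R^e(U,\bV)\odot\min_\ell\hat f_\ell(V_\ell)\big).
\]
For $g=\nabla(\bff)$, the same argument shows that $\hat g(U)$ is the minimum of $\hat R(D)\to\max_\ell\hat f_\ell(V_\ell)$ over the same $D$. For fixed $\bV$, this expression is least when $\hat R(D)=R^e(U,\bV)$.
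\end{proof}

For crisp frames, the following is \cite[Theorem 3.6.1]{Gold89}.

\begin{prop}\label{prop:ultra}
$\Ce(\fF)$ is a bounded morphic image of an ultrapower of $\fF$.
\end{prop}
\begin{proof}
Every first-order structure has an $\omega$-saturated ultrapower \cite[Section 6.1]{CK90}. Take such an ultrapower of the set $W$ equipped with all its finitary relations. Then $x\mapsto\tp(x)$ maps onto $\beta W$. Let $\mu(D)=(\tp(x),\bV)$. The first projection of each $Z\in D$ belongs to $\tp(x)$, so the conditions $Z(x,\by)$, for $Z\in D$, are finitely satisfiable. By saturation, $D=\tp(x,\by)$ for some $\by$. Conversely, if $\tp(y_\ell)=V_\ell$ for all $\ell$, then $\mu(\tp(x,\by))=(\tp(x),\bV)$. So $R^e(\tp(x),\bV)$ is the maximum of $R^*(x,\by)$ over these $\by$, as required.
\end{proof}

To deal with arbitrary classes of frames, we keep track of the topology.

\begin{defn}
For frames of the same kind, we write $\fF\sqsubseteq\fG$ if there is a continuous bounded morphism from a closed generated subframe of $\Ce(\fG)$ onto $\Ce(\fF)$.
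\end{defn}

\begin{prop}\label{prop:pres}
If $\A$ is topological, $\fF\sqsubseteq\fG$ and $\fG\models_\A\phi$, then $\fF\models_\A\phi$.
\end{prop}
\begin{proof}
Let $\pi\colon X\to\Ce(\fF)$ witness $\fF\sqsubseteq\fG$, and suppose that $\phi(f_1,\dots,f_m)\ne1$ in $\fF_\times$. It suffices to find $g_j\in\fG_\times$ with $\hat g_j|_X=\hat f_j\circ\pi$. Indeed, the homomorphisms of Propositions \ref{prop:basic} and \ref{prop:truth} then give $\widehat{\phi(\mathbf g)}|_X=\widehat{\phi(\bff)}\circ\pi\ne1$, a contradiction.

If the frames are not enriched, Lemma \ref{lem:fin} lets us assume that $f_j$ has finite range. The fibers of $\hat f_j\circ\pi$ are then finitely many disjoint closed subsets of $\Ce(\fG)$. A clopen partition that separates them defines $g_j$.

If the frames are enriched, extend $\hat f_j\circ\pi$ to a continuous $g\colon\Ce(\fG)\to[0,1]$ by the \textsc{Tietze} theorem, and let $g_j(w)$ be a point of $A_w$ nearest to $g(w)$. For $U\in X$ we have $g(U)\in A_{\pi(U)}\subseteq A_U$, so $g(U)=\hat d(U)$ for some $d\in\fG_\times$. Then $|g_j(w)-g(w)|\le|d(w)-g(w)|$ tends to $0$ along $U$, and $\hat g_j(U)=g(U)$.
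\end{proof}

\section{\GT{} theorems and their range}\label{sec:GT}

The positive results rest on a converse of Proposition \ref{prop:pres} for simple chains. By Lemma \ref{lem:luk}, a simple topological chain is finite or may be identified with $\Luk_\infty$.

\begin{lem}\label{lem:hom}
Let $\A$ be simple and topological. If $\eta\colon\fF_\times\to\A$ preserves the non-modal operations, then there is a unique $U\in\beta W$ with $\eta(f)=\hat f(U)$ for all $f\in\fF_\times$.
\end{lem}
\begin{proof}
Since $A$ is linearly ordered, $\eta(\chi_Y)\in\{0,1\}$ for all $Y$, and $U=\{Y\mid\eta(\chi_Y)=1\}$ is an ultrafilter. It is the only candidate. If $\hat f(U)<1$, there is $r<1$ such that $Y=\{w\mid f(w)\le r\}$ belongs to $U$. Some power of $f\wedge\chi_Y$ is then $0$, so $\eta(f)=\eta(f\wedge\chi_Y)<1$. Applying this to $f\lra g$, we see that $\eta(f)=\eta(g)$ implies $\hat f(U)=\hat g(U)$. So $\theta(\eta(f))=\hat f(U)$ defines a homomorphism $\theta$ from a subalgebra of $\A$ onto $A_U$. It is one-to-one, because $a\lra b$ is nilpotent for $a\ne b$.

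It remains to see that $\theta$ is the identity. In a \L ukasiewicz chain, for every dyadic rational $q\in(0,1]$ the condition $a\ge q$ is equivalent to an equation $\tau(a)=1$, where $\tau$ is a composition of the terms $\neg x\to x$ and $x\odot x$. Hence $\theta(a)=a$. In the remaining case $A$ is finite and $A_U=A$, so $\theta$ is an order automorphism of a finite chain.
\end{proof}

\begin{prop}\label{prop:key}
Let $\A$ be simple and topological, let $\cK$ be a kind, and let $\cC\subseteq\cK$. If $\fF\in\cK$ validates every formula that is valid throughout $\cC$, then $\fF\sqsubseteq\fG$ for some disjoint union $\fG$ of members of $\cC$.
\end{prop}
\begin{proof}
An equation $\phi=\psi$ holds in a complex algebra if and only if $\phi\lra\psi$ is valid in the frame. By the \textsc{Birkhoff} theorem and Proposition \ref{prop:basic}, there are a disjoint union $\fG$ of members of $\cC$, a subalgebra $B$ of $\fG_\times$ and an onto homomorphism $h\colon B\to\fF_\times$. (The family is nonempty because $\fF_\times$ is nontrivial.) Put $K=h^{-1}(1)$ and consider the closed set
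\[
X=\{U\in\Ce(\fG)\mid\hat b(U)=1\text{ for all }b\in K\}.
\]
Let $U\in X$. If $h(b)=h(c)$, then $b\lra c\in K$ and so $\hat b(U)=\hat c(U)$. By Lemma \ref{lem:hom} there is a unique $\pi(U)\in\Ce(\fF)$ such that
\begin{equation}\label{eq:pi}
\widehat{h(b)}(\pi(U))=\hat b(U)\qquad(b\in B).
\end{equation}
In particular $A_{\pi(U)}\subseteq A_U$. For each set $Y$ of worlds of $\fF$, choose $b_Y\in B$ with $h(b_Y)=\chi_Y$. By \eqref{eq:pi}, the continuous map $\hat b_Y|_X$ is the characteristic function of $\{U\in X\mid Y\in\pi(U)\}$. So $\pi$ is continuous.

\emph{The map $\pi$ is onto.} Given $V\in\Ce(\fF)$, the set $K_V=\{b\in B\mid\widehat{h(b)}(V)=1\}$ contains $K$, is closed under $\odot$, and omits $0$. If $b\in K_V$, then $\hat b$ takes the value $1$: otherwise its maximum would be nilpotent, and some power of $b$ would be $0$. The closed sets $\hat b^{-1}(1)$, for $b\in K_V$, therefore have a common point $U$. Then $U\in X$, and $\pi(U)=V$ because $b_Y\in K_V$ for all $Y\in V$.

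\emph{The set $X$ is a generated subframe.} Let $U\in X$, $R^e(U,\bV)>0$ and $b\in K$, and suppose that $\hat b(V_\ell)<1$. After replacing $b$ by a power, we have $\hat b(V_\ell)=0$. The element $c=\nabla(0,\dots,b,\dots,0)$, with $b$ in position $\ell$, belongs to $K$. But Proposition \ref{prop:truth} gives $\hat c(U)\le\neg R^e(U,\bV)<1$, a contradiction.

\emph{The map $\pi$ is a bounded morphism.} Let $U\in X$ and $\bV'\in\Ce(\fF)^k$, and choose $Y_\ell\in V'_\ell$ for each $\ell\le k$. Apply \eqref{eq:pi} to $\Delta(b_{Y_1},\dots,b_{Y_k})$. By Proposition \ref{prop:truth}, and because $X$ is generated, we obtain
\begin{multline*}
\sup\{R^e_{\fF}(\pi(U),\bV'')\mid Y_\ell\in V''_\ell\text{ for all }\ell\}\\
=\sup\{R^e_{\fG}(U,\bV)\mid\bV\in X^k,\ Y_\ell\in\pi(V_\ell)\text{ for all }\ell\}.
\end{multline*}
As $(Y_1,\dots,Y_k)$ varies, the suprema range over two downward directed families of nonempty closed sets, with intersections $\{\bV'\}$ and $\pi^{-1}(\bV')$. Lemma \ref{lem:usc} yields $R^e_{\fF}(\pi(U),\bV')=\sup\{R^e_{\fG}(U,\bV)\mid\pi(\bV)=\bV'\}$.
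\end{proof}

The negative results rest on the next proposition, which is proved in the Appendix.

\begin{prop}\label{prop:counter}
There are a formula $\Theta$ and a class $\mathcal D$ of crisp frames, axiomatized by one first-order sentence, with the following properties.
\begin{enumerate}
\item If $\A$ is not topological, then $\mathcal D=\{\fF\text{ crisp}\mid\fF\models_\A\Theta\}$.
\item There is a crisp frame $\fG\notin\mathcal D$ with $\Ce(\fG)\in\mathcal D$.
\end{enumerate}
\end{prop}

\begin{defn}
A subclass $\cC$ of a kind $\cK$ is \emph{GT-closed} if, within $\cK$, it is closed under generated subframes, disjoint unions and bounded morphic images, and $\Ce(\fF)\in\cC$ implies $\fF\in\cC$. We say that \emph{the Goldblatt--Thomason theorem holds for $\cK$ over $\A$} if, among the subclasses of $\cK$ that are closed under ultrapowers, the $\A$-definable ones are exactly the GT-closed ones.
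\end{defn}

We can now state the main results.

\begin{thm}\label{thm:main1}
Let $\A$ be $\Luk_\infty$ or a finite simple chain, let $\cK$ be a kind, and let $\cC\subseteq\cK$.
\begin{enumerate}
\item $\cC$ is $\A$-definable if and only if it is closed under disjoint unions and contains every $\fF\in\cK$ such that $\fF\sqsubseteq\fG$ for some $\fG\in\cC$.
\item If $\cC$ is closed under ultrapowers, or under canonical extensions, then $\cC$ is $\A$-definable if and only if it is GT-closed.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main2}
The following conditions on a chain $\A$ are equivalent.
\begin{enumerate}[(i)]
\item The implication of $\A$ is continuous.
\item The $\A$-definable classes of crisp frames are exactly the $\Luk_1$-definable ones.
\item The Goldblatt--Thomason theorem holds for crisp frames over $\A$.
\item Every elementary $\A$-definable class of crisp frames is GT-closed.
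\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main3}
The Goldblatt--Thomason theorem holds for $\A$-frames over a chain $\A$ if and only if $\A$ is finite and simple or is isomorphic to $\Luk_\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
In (1), the conditions are necessary by Propositions \ref{prop:basic} and \ref{prop:pres}. If they hold, then Proposition \ref{prop:key} shows that $\cC$ is defined by the formulas valid throughout $\cC$.

In (2), definable classes are GT-closed by Propositions \ref{prop:basic} and \ref{prop:truth}. Conversely, let $\cC$ be GT-closed. By Proposition \ref{prop:ultra}, it is closed under canonical extensions under either hypothesis. If $\fG\in\cC$ and $\pi\colon X\to\Ce(\fF)$ witnesses $\fF\sqsubseteq\fG$, then $\Ce(\fG)$, $X$, $\Ce(\fF)$ and $\fF$ belong to $\cC$ in turn. So (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
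Assume (i), so that $\A$ is topological by Lemma \ref{lem:top}. An $\A$-definable class of crisp frames is closed under disjoint unions and downward closed under $\sqsubseteq$, by Propositions \ref{prop:basic} and \ref{prop:pres}. On crisp frames these notions do not depend on $\A$, so the class is $\Luk_1$-definable by Theorem \ref{thm:main1}~(1). Together with Proposition \ref{prop:tr}, this proves (ii). Theorem \ref{thm:main1}~(2) for $\Luk_1$ shows that (ii) implies (iii), and (iii) clearly implies (iv). Finally, (iv) implies (i) by Proposition \ref{prop:counter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The `if' part is contained in Theorem \ref{thm:main1}. Conversely, assume that the theorem holds for $\A$-frames. The crisp frames form a GT-closed class of $\A$-frames that is closed under ultrapowers, so they are defined by a set $\Phi$ of formulas. If $\A$ were not topological, $\Phi\cup\{\Theta\}$ would define the class $\mathcal D$, which is closed under ultrapowers but not GT-closed. So $\A$ is topological, and by Lemma \ref{lem:luk} it remains to prove that it is simple.

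Suppose that $a<1$ is not nilpotent. By continuity, $e=\inf_na^n$ is idempotent. Also $e>0$, since otherwise $\neg(a^n)$ would tend to $1$ and exceed $a$ for some $n$, giving $a^{n+1}=0$. Fix one relation symbol $R$, and let $\cC$ be the class of $\A$-frames in which
\begin{equation}\label{eq:e}
R(x,\by)=0\quad\text{or}\quad R(y_1,\mathbf z)\le e\qquad\text{for all }x,\by,\mathbf z.
\end{equation}
This condition is preserved by limits, so $\cC$ is closed under ultrapowers. It passes to disjoint unions and to substructures, in particular from $\Ce(\fF)$ to $\fF$. If $\pi$ is a bounded morphism from a member of $\cC$ and $R'(\pi(x),\by')>0$, then $R(x,\by)>0$ for some $\by$ with $\pi(\by)=\by'$. Hence $R'(y'_1,\mathbf z')\le\sup_{\mathbf z}R(y_1,\mathbf z)\le e$. So $\cC$ is GT-closed, and therefore definable.

For $c\in\{e,1\}$, let $\fF_c$ have three worlds $u,v,w$, with $R(u,v,\dots,v)=e$, $R(v,w,\dots,w)=c$, and all other values of all relations equal to $0$. Write $x\equiv y$ for $e\le x\lra y$. As $e$ is idempotent, $\equiv$ is a congruence of $\A$, we have $e\equiv1$, and $x\equiv y$ implies $e\odot x=e\odot y$ and $e\to x=e\to y$. Give $\fF_e$ and $\fF_1$ the same valuation. By induction, the two values of any formula are equal at $w$, congruent at $v$, and equal at $u$. So $\fF_1$ validates every formula that is valid both in $\fF_e$ and in the generated subframe $\{v,w\}$ of $\fF_1$. These two frames satisfy \eqref{eq:e} and $\fF_1$ does not, which contradicts the definability of $\cC$.
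\end{proof}

For crisp enriched $\Luk_n$-frames, Lemma \ref{lem:hom} and \cite[Lemma 3.13]{Teheux} identify our canonical extension with that of \cite{Teheux}. So Theorem \ref{thm:main1}~(2) contains the two main theorems of that paper. Since a left-continuous t-norm makes $[0,1]$ a densely ordered chain, Lemma \ref{lem:luk} also gives the following.

\begin{cor}
Over a left-continuous t-norm, the Goldblatt--Thomason theorem holds (for crisp frames, or for $[0,1]$-valued frames) if and only if the t-norm is isomorphic to that of \L ukasiewicz. In particular, it fails for G\"odel and for product modal logic, already for elementary classes of crisp frames with one binary relation.
\end{cor}

\section{Concluding remarks and further research}\label{sec:concl}

We close with some comments on the scope of the results.

\begin{enumerate}[(I)]
\item In the Boolean case, a characterization of arbitrary definable classes already appears in \cite{GT}, and closure under canonical extensions is a known substitute for closure under ultrapowers (see \cite{Gold16}). Some hypothesis is needed in Theorem \ref{thm:main1}~(2). The frames whose point-generated subframes are finite form a GT-closed class, which is not $\Luk_1$-definable by the finite model property.

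\item Over $\Luk_\infty$, sets of formulas define the same classes of crisp frames as in Boolean logic, while single formulas define strictly more (Proposition \ref{prop:tr} and Example \ref{ex:single}). We have no structural description of the classes defined by one formula.

\item The theorem fails in two different ways. Over a non-topological chain the closure conditions are not necessary. Over a topological chain that is not simple, such as a finite \textsc{G\"odel} chain with more than two elements, they are not sufficient for $\A$-frames. We leave open which conditions should replace them in each case.

\item We have not treated residuated lattices that are not linearly ordered. Also, the formula $\Theta$ uses both $\nabla$ and $\Delta$, so the negative results for non-topological chains leave open the fragments in which only one of them is available.
\end{enumerate}

\appendix
\section{An elementary class that does not reflect canonical extensions}

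We prove Proposition \ref{prop:counter}. It follows from the failure of the finite model property \cite{CR} that \textsc{G\"odel} modal logic defines classes that are not $\Luk_1$-definable. The difficulty is to find an elementary one. We start from the condition `every world sees a reflexive world' and its axioms, due to \textsc{Hughes} \cite{Hughes}, and from their connection with graph colorings (see \cite{HV}). We add Boolean axioms under which the absence of a reflexive world in one graph forces the next graph to be countably colorable, in a way that any non-topological chain can detect.

We first use crisp frames with five binary relations $H,T,P,S,N$. Juxtaposition denotes composition from left to right, $Q(x)$ is the set of $Q$-successors of $x$, and $\square_Q,\lozenge_Q$ are the modalities of a relation or composite $Q$. Put $E=TP$, and consider the following conditions.
\begin{enumerate}[(a)]
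\item $H$ and $T$ are the graphs of partial functions $h$ and $t$.
\item $PT\subseteq TP$, \ $PH\subseteq H$, \ $TH\subseteq HE$ \ and \ $NSH\subseteq S$.
\item Every $T$-successor has an $H$-successor, and every $N$-successor has an $N$-successor.
\item If $x$ has an $N$-successor, then $yEy$ for some $y\in S(x)$.
\end{enumerate}
One may read $h$, $t$ and $P$ as head, tail and prefix. Let $\mathcal P$ be the class defined by (a)--(c), and $\mathcal D_0$ the class defined by (a)--(d). The class $\mathcal P$ is $\Luk_1$-defined by the conjunction $\alpha$ of $\lozenge_Hp\to\square_Hp$, $\lozenge_Tp\to\square_Tp$, $\square_T\lozenge_H1$, $\square_N\lozenge_N1$, and the formulas $\lozenge_Qp\to\lozenge_{Q'}p$ for the inclusions $Q\subseteq Q'$ in (b). Put
\[
\psi=(\square_Ep_0\to p_0)\wedge\bigwedge_{j=0}^3(p_j\to\lozenge_Ep_j),\qquad\Theta_0=\tr(\alpha)\wedge\square_N\lozenge_S\psi.
\]

\begin{lem}\label{lem:A1}
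If $\A$ is not topological, then $\Theta_0$ defines $\mathcal D_0$ among crisp frames.
\end{lem}
\begin{proof}
By Proposition \ref{prop:tr} we may work in a frame of $\mathcal P$. The value of $\psi$ is $1$ at every $y$ with $yEy$, so (c) and (d) make $\square_N\lozenge_S\psi$ valid.

Conversely, suppose that $xNx'$ and that no $y\in S(x)$ satisfies $yEy$. By Lemma \ref{lem:top} there are $r<1$ and a sequence $(a_n)$ with $a_m\lra a_n\le r$ for $m\ne n$. Passing to a subsequence, we assume it monotone. We construct a valuation for which $\psi\le r$ on $S(x')$, so that $\square_N\lozenge_S\psi$ is at most $r$ at $x$.

Let the \emph{length} $|y|\geq 1$ be the least $n$ such that $t^ny$ is undefined, or $\infty$ if there is none. By $PT\subseteq TP$ and induction on $n$,
\begin{equation}\label{eq:shift}
\text{if $yEz$ and $t^nz$ is defined, then $t^{n+1}y$ is defined and }(t^{n+1}y)\,P\,(t^nz).
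\end{equation}
So the $E$-successors of a world of finite length $n$ have length less than $n$. Put $p_0(y)=a_{|y|}$ if $|y|$ is finite, and $p_0(y)=0$ otherwise. Let $|y|=n$ be finite. If the sequence is increasing, then $p_0\to\lozenge_Ep_0$ is at most $a_n\to a_{n-1}\le r$ at $y$. If it is decreasing, then $\square_Ep_0\to p_0$ is at most $a_{n-1}\to a_n\le r$ at $y$. So $\psi\le r$ at all worlds of finite length.

If $|y|=\infty$, the sequence $s(y)=(ht^ny)_{n\ge0}\in W^\omega$ is defined, by (c) and $TH\subseteq HE$. Let $\sigma$ be the left shift on $W^\omega$. By \eqref{eq:shift} and $PH\subseteq H$, if $yEz$ and $|z|=\infty$, then $s(z)=\sigma s(y)$. There is a map $c\colon W^\omega\to\{1,2,3\}$ with $c(s)\ne c(\sigma s)$ whenever $s\ne\sigma s$ \cite{dBE}. Indeed, every finite subgraph of the graph of $\sigma$ has no more edges than vertices, hence a vertex of degree at most $2$, so induction and compactness apply. For $j=1,2,3$, let $p_j$ be the characteristic function of $\{y\mid|y|=\infty,\ c(s(y))=j\}$.

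Let $y\in S(x')$ have infinite length. The last two inclusions in (b) give $hy\in S(x)$ and $(hy)E(hty)$. Hence $hy\ne hty$, and so $s(y)\ne\sigma s(y)$. For $j=c(s(y))$, the variable $p_j$ is thus $1$ at $y$ and $0$ on $E(y)$. So $\psi$ is $0$ at $y$.
\end{proof}

We now build a frame $\fF$ by iterating a variant of the shift graphs of \textsc{Erd\H os} and \textsc{Hajnal} \cite{EH}. It has disjoint layers $X_0,X_1,\dots$. Let $X_0=\{*\}$, where $*$ is related to itself by $H$, $T$ and $P$. Let $X_{n+1}$ be the set of the walks $y=(v_0,\dots,v_m)$, $m\ge0$, in the directed graph $\langle X_n,E\rangle$. Put $hy=v_0$, put $ty=(v_1,\dots,v_m)$ if $m\ge1$, and let $P(y)=\{(v_0,\dots,v_j)\mid 0\le j\le m\}$. Then $T$, $P$ and $E$ stay within each layer. Add worlds $x_1,x_2,\dots$ with $N(x_n)=\{x_{n+1}\}$ and $S(x_n)=X_n$. No other pairs are related.

We shall use the following fact. For a binary relation $Q$ on $W$ and a closed binary relation $Q'$ on $\beta W$,
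\begin{equation}\label{eq:closed}
\text{if }\lozenge_{Q'}\hat\chi_Y=\widehat{\lozenge_Q\chi_Y}\text{ for all }Y\subseteq W,\text{ then }Q'=Q^e.
\end{equation}
Indeed, by Proposition \ref{prop:truth} for $\Luk_1$, the closed sets $Q'(U)$ and $Q^e(U)$ meet the same clopen sets. Composites of closed relations on $\beta W$ are closed, so in particular $T^eP^e=E^e$.

\begin{lem}\label{lem:A2}
We have $\fF\notin\mathcal D_0$ and $\Ce(\fF)\in\mathcal D_0$. The same holds if isolated worlds are added to $\fF$.
\end{lem}
\begin{proof}
Isolated worlds do not affect the argument. Conditions (a)--(c) hold in $\fF$ by construction. Condition (d) fails at $x_1$, since $E$ shortens the walks in $X_1$. The class $\mathcal P$ is elementary and $\Luk_1$-definable, so $\Ce(\fF)\in\mathcal P$ by Propositions \ref{prop:basic} and \ref{prop:ultra}.

We show by induction that for every $n$ there is an ultrafilter $U\ni X_n$ with $UE^eU$. For $n=0$, take $U=*$. Given such a $U$ for $n$, let $Z_m\subseteq X_{n+1}$ be the set of walks with $m$ edges. Let $t,q\colon Z_{m+1}\to Z_m$ delete the first and the last entry, respectively. Let $D_0$ be the copy of $U$ on $Z_0$. We construct ultrafilters $D_{m+1}$ on $Z_{m+1}$ whose images under $t$ and $q$ both equal $D_m$. It suffices to check that $t^{-1}(Y)\cap q^{-1}(Y)\ne\varnothing$ for every $Y\in D_m$, as these sets then form a filter base. For $m=0$, this is the condition $UE^eU$. For $m\ge1$, the sets $t(Y)$ and $q(Y)$ both belong to $D_{m-1}$, so $ty=qz$ for some $y,z\in Y$. Appending the last entry of $z$ to $y$ gives the required walk.

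Regard the $D_m$ as worlds of $\Ce(\fF)$. For $j<m$ we have $D_m\,T^eD_{m-1}$ and $D_{m-1}\,P^eD_j$, because the graph of $q^{m-1-j}$ is contained in $P$. So $D_m\,E^eD_j$. Let $D$ be a cluster point of the sequence $(D_m)$. As $E^e$ is closed, we get $DE^eD_j$ for all $j$, and then $DE^eD$. Since $X_{n+1}\in D$, the induction is complete.

The set $\{U\mid US^eV\text{ and }VE^eV\text{ for some }V\}$ thus contains every $x_n$, and it is closed by compactness. An ultrafilter with an $N^e$-successor contains $\{x_1,x_2,\dots\}$, so it lies in the closure of that set of worlds. This proves (d) for $\Ce(\fF)$.
\end{proof}

It remains to code five relations by one, which we do by the standard device of marking edges with variable-free formulas.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Fix a relation symbol $R$ of $\lang$. On a crisp frame $\fG$, the formulas $\lozenge p=\Delta(p,1,\dots,1)$ and $\square p=\nabla(p,0,\dots,0)$ are the modalities of $Q=\{(u,v_1)\mid(u,\bv)\in R\}$. Rename $H,T,P,S,N$ as $Q_1,\dots,Q_5$. Put $\delta=\lozenge^61$ and $\gamma_j=\lozenge(\lozenge^j1\wedge\square^{j+1}0)$ for $1\le j\le5$. These formulas take values in $\{0,1\}$ that do not depend on $\A$. Let $\fG^\flat$ have the universe of $\fG$, with $uQ_jv$ if and only if $\delta$ holds at $v$ and $uQzQv$ for some $z$ at which $\gamma_j$ holds. The modalities of $\fG^\flat$ are expressed in $\fG$ by
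\[
\lozenge_{Q_j}p=\lozenge(\gamma_j\wedge\lozenge(\delta\wedge p)),\qquad\square_{Q_j}p=\square(\gamma_j\to\square(\delta\to p)).
\]
Let $\Theta$ result from $\Theta_0$ by these replacements, and let $\mathcal D=\{\fG\mid\fG^\flat\in\mathcal D_0\}$. This class is axiomatized by one first-order sentence, and (1) follows from Lemma \ref{lem:A1}.

By Proposition \ref{prop:truth} for $\Luk_1$, the formulas $\delta$ and $\gamma_j$ define clopen subsets of $\Ce(\fG)$. So the relations of $\Ce(\fG)^\flat$ are closed, by compactness. The same proposition and \eqref{eq:closed} give $\Ce(\fG)^\flat=\Ce(\fG^\flat)$. By Lemma \ref{lem:A2}, to prove (2) it suffices to find $\fG$ such that $\fG^\flat$ is $\fF$ with some isolated worlds added.

Add to the worlds of $\fF$ new worlds $c_0,\dots,c_5$ with $c_{j+1}Qc_j$ for $j<5$. For every triple $(j,u,v)$ with $uQ_jv$ in $\fF$, add a world $z=z_{j,u,v}$ with $uQz$, $zQv$ and $zQc_j$. Put $R=\{(u,v,\dots,v)\mid uQv\}$, and leave the other relations of $\lang$ empty. Every world of $\fF$ has an $H$-successor or an $N$-successor, so every world other than $c_0,\dots,c_5$ begins an infinite $Q$-path. Hence $\delta$ fails exactly at $c_0,\dots,c_5$, and $\lozenge^j1\wedge\square^{j+1}0$ holds exactly at $c_j$. So $\gamma_j$ holds exactly at the worlds $z_{j,u,v}$ and, if $j<5$, at $c_{j+1}$, whose only successor refutes $\delta$. The relation $Q_j$ of $\fG^\flat$ is therefore that of $\fF$, as required.
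\end{proof}

\end{document}
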